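# A single oscillator as a universal bath for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum graph is known to lose flux when one harmonic oscillator is coupled to a vertex with a strength above a critical value. It is shown that this mechanism can imitate any bath. For any fixed supercritical coupling, and at the cost of adding bonds of arbitrarily small total length, one oscillator approximates the vertex scattering matrix of an arbitrary environment on the real energy axis. Causality and passivity are the only constraints on the matrices obtained. On compact graphs, the elastic evolution of absolutely continuous states is reproduced uniformly for all times. For baths without memory the error in the scattering matrix is $O(\omega^{-1/4})$, where $\omega$ is the oscillator frequency, and the excitation of the oscillator records the time at which the particle was absorbed.

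## 1. Introduction

Quantum graphs are a standard testing ground for scattering theory and quantum chaos [1, 2]. Losses are usually added to them by hand, through vertex conditions which are not self-adjoint [3]. In a Hamiltonian description the losses must come from a bath. If $P$ projects on the states in which the bath is unexcited, the elastic motion of the particle is governed by the reduced resolvent $P(H-z)^{-1}P$. One would expect that flux can be lost only to a bath with a continuous spectrum.

Smilansky [4] found that one oscillator suffices. When it is coupled linearly at a vertex, and the scaled coupling $\lambda$ exceeds 1, the vertex scattering matrix is sub-unitary. Solomyak [5] and Naboko and Solomyak [6] proved that a new branch of the spectrum appears, and that it is absolutely continuous. Evans and Solomyak [7] treated two oscillators, and Barseghyan and Exner [8] a regular interaction. Guarneri [9] showed that on a ring the oscillator energy grows exponentially while the particle collapses on the vertex.

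These works establish that irreversibility sets in. They do not say *which* irreversible dynamics one oscillator can produce. The loss found in [4] is one particular function of the energy, and it affects only the symmetric combination of the bond amplitudes.

The present work answers this question. Fix any $\lambda>1$, and allow bonds of arbitrarily small total length to be added to the graph.

1. Every energy independent dissipative vertex condition is reproduced by one oscillator, with error $O(\omega^{-1/4})$ (section 3).
2. Every bath coupled at the vertices, with any number of degrees of freedom and any memory, is reproduced as well. The attainable vertex scattering matrices are characterized exactly (section 4). This is the main result.
3. For baths without memory, the full wave function is determined for all times, and the oscillator is shown to act as a clock (section 5).

It is essential that the convergence holds at real energies and uniformly in time. Long but finite bonds can imitate an absorber for a while, but their scattering matrix is unitary and the probability eventually returns.

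Several ideas are borrowed. The self-adjointness argument and the asymptotic form of the solutions of the recursion follow [6, 9]; here they are needed for matrices, with uniform errors. Short bonds with diverging counterterms were used to approximate self-adjoint vertex conditions in [10, 11]. Building a passive response from lossless elements and fixed absorbers is the principle of Darlington's network synthesis [12] and of pseudomodes [13]. Convergence to the unitary dilation of a semigroup is known for baths with a continuous spectrum [14].

## 2. The Schrödinger operator on a graph and the coupling to one oscillator

Let $\mathcal G$ be a graph with finitely many bonds, some of which may be semi-infinite leads. Let $N$ be the number of bond ends which lie at vertices. Collect the values of a function $\psi$ at these ends in $\phi\in\mathbb C^N$, and its derivatives directed into the bonds in $\phi'$. Scalar products are antilinear in the first argument. The incoming and outgoing amplitudes $a^\mp=\frac12(\phi\pm i\phi')$ satisfy

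$$\mathrm{Im}\langle\psi,-\psi''\rangle=\mathrm{Im}\langle\phi,\phi'\rangle=|a^+|^2-|a^-|^2 .\tag{1}$$

For a matrix $U$ with $\|U\|\le1$, let $A_U$ be the operator $-d^2/dx^2$ with the vertex condition $a^+=Ua^-$. These are exactly the vertex conditions for which $e^{-itA_U}$ is a contraction semigroup [15]. The adjoint is given by $a^-=U^*a^+$, and the resolvent at a point of the upper half plane is norm continuous in $U$.

By a *bath* we mean any self-adjoint operator $\hat H$, in a Hilbert space containing $L^2(\mathcal G)$, which acts as $-d^2/dx^2$ on smooth functions supported inside the bonds. This includes any set of oscillators coupled at the vertices, with $L^2(\mathcal G)$ identified with their ground state channel. Let $P$ be the projection on $L^2(\mathcal G)$. By Štraus' theorem [16],

$$P(\hat H-z)^{-1}P=(A_{U(z)}-z)^{-1},\qquad \mathrm{Im}\,z>0,\tag{2}$$

where $U(z)$ is a uniquely determined *Schur function*: it is analytic in the upper half plane (causality) and $\|U(z)\|\le1$ (passivity). We call it the vertex function of the bath. Its boundary values $U(E)$ exist for almost every real $E$. A constant $U$ describes a bath without memory.

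On a star of leads, the wave $e^{-ikx}+\sigma e^{ikx}$ satisfies the vertex condition at $E=k^2>0$ when

$$\sigma(E)=\big(1-\tau U(E)\big)^{-1}\big(U(E)-\tau\big),\qquad \tau=\frac{1-k}{1+k}.\tag{3}$$

This is the vertex scattering matrix. Since $|\tau|<1$, the map $U\mapsto\sigma$ is a smooth bijection of the contractions onto themselves.

We now construct the one-oscillator graph for a constant $U$. Choose a unitary matrix of size $N+m$ with $U$ as its corner,

$$\mathsf U=\begin{pmatrix}U&B\\ C&D\end{pmatrix},\qquad C^*C=1-U^*U .\tag{4}$$

One exists with $m=\mathrm{rank}(1-U^*U)$, and it can be chosen vertex by vertex. Add to $\mathcal G$ $m$ short bonds $[0,d]$, called *stubs*, and denote the wave function on them by $\psi_s(x)\in\mathbb C^m$. Put

$$d=\frac{\nu}{w}\,\omega^{-1/4},\qquad \phi_s=w\,\psi_s(0),\qquad \phi_s'=\frac1w\Big[\psi_s'(0)+\Big(\frac1d-w^2\rho\Big)\psi_s(0)\Big].\tag{5}$$

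Here $w>0$ is arbitrary. The constants $\nu>0$ and $\rho\in\mathbb R$ depend only on $\lambda$ and will be fixed in (17). With $a_s^\mp=\frac12(\phi_s\pm i\phi_s')$, the stubs are attached by the condition

$$\begin{pmatrix}a^+\\ a_s^+\end{pmatrix}=\mathsf U\begin{pmatrix}a^-\\ a_s^-\end{pmatrix}.\tag{6}$$

It is self-adjoint, because $\mathrm{Im}\langle\phi_s,\phi_s'\rangle=\mathrm{Im}\langle\psi_s(0),\psi_s'(0)\rangle$.

An important special case is a complex $\delta$ coupling, where $\psi$ is continuous at the vertex and $\sum\psi'=(\alpha-iw^2)\psi$. Attach one stub there by the *real* $\delta$ coupling

$$\sum\psi'+\psi_s'(0)=\Big(\alpha+w^2\rho-\frac1d\Big)\psi .\tag{7}$$

In the variables (5) this reads $\phi_s=w\psi$, $\sum\psi'+w\phi_s'=\alpha\psi$, which is a self-adjoint condition independent of $\omega$. Setting $a_s^-=0$, that is $\phi_s'=i\phi_s$, returns the complex $\delta$ coupling. Hence (7) is an instance of (6).

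One and the same oscillator is coupled to the free tips of all the stubs:

$$H=-\partial_x^2+\frac\omega2\big(-\partial_q^2+q^2-1\big),\qquad \partial_x\Psi_s(d,q)+\lambda\sqrt{\omega/2}\;q\,\Psi_s(d,q)=0 .\tag{8}$$

After a dilation of all lengths by $\sqrt\omega$, this is the coupling of [4] at vertices of valency one, with the same $\lambda$.

Expand $\Psi=\sum_n\psi_n(x)\chi_n(q)$ in Hermite functions, and let $c_n=\psi_{n,s}(d)\in\mathbb C^m$. The tip condition becomes

$$\psi_{n,s}'(d)=-\frac{\lambda\sqrt\omega}{2}\big(\sqrt{n+1}\,c_{n+1}+\sqrt n\,c_{n-1}\big).\tag{9}$$

The domain of $H$ consists of all $\Psi\in L^2$ whose components satisfy (6) and (9), and for which $\sum_n\|-\psi_n''+n\omega\psi_n\|^2<\infty$. A function $f\in L^2(\mathcal G)$ is identified with $f\chi_0$, extended by zero to the stubs.

From now on $z$ ranges over a fixed compact set $\Omega$, and $\omega$ is large. The constants in $O(\cdot)$ do not depend on $z$, $\omega$ or $n$.

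**The closed channels.** Let $n\ge1$ and $\kappa_n=\sqrt{n\omega-z}$ with $\mathrm{Re}\,\kappa_n>0$. We claim that for each $c\in\mathbb C^m$ the equation $\psi''=\kappa_n^2\psi$ has exactly one $L^2$ solution which obeys (6) and $\psi_s(d)=c$. It is analytic in $z$, and

$$\|\psi-c\,e^{-\kappa_n(d-x)}\|+|\psi_s'(d)-\kappa_nc|=O(\eta_n)|c|,\qquad \eta_n=e^{-\mathrm{const}\,\sqrt n\,\omega^{1/4}} .\tag{10}$$

The exponential $e^{-\kappa_n(d-x)}$ is understood to vanish off the stubs.

To see this, let $L$ be $-d^2/dx^2$ with (6) and Dirichlet conditions at the tips. For a fixed self-adjoint condition, the boundary term $\langle\phi,\phi'\rangle+\langle\phi_s,\phi_s'\rangle$ is a fixed Hermitian form in $(\phi,\phi_s)$ [2]. By (5), the vertex part of the quadratic form of $L$ is therefore $O(d^{-1})(|\phi|^2+|\psi_s(0)|^2)$. Apply at each end the inequality

$$|\psi(0)|^2\le\frac2\ell\int_0^\ell|\psi|^2+2\ell\int_0^\ell|\psi'|^2,$$

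with $\ell$ a small multiple of $d$. It gives $L\ge-\mathrm{const}\,d^{-2}=-\mathrm{const}\sqrt\omega$. Hence $\|(L+\kappa_n^2)^{-1}\|\le2/(n\omega)$, which proves uniqueness.

Now multiply $c\,e^{-\kappa_n(d-x)}$ by a smooth function of $x/d$ which vanishes near $0$ and equals $1$ on $[\frac12,1]$. The product satisfies the required boundary conditions. It violates the equation by a term bounded by $e^{-\mathrm{Re}\,\kappa_nd/2}|c|$ times a power of $n\omega$. Remove this term with $(L+\kappa_n^2)^{-1}$. The correction and its second derivative obey bounds of the same form, and hence so does its derivative at the tip. Since $\mathrm{Re}\,\kappa_nd\ge\mathrm{const}\sqrt n\,\omega^{1/4}$, (10) follows.

**Self-adjointness.** Restrict $H$ to sequences with finitely many non-zero components. Their tip values are arbitrary, so Green's formula shows that the restriction is symmetric and that its adjoint is $H$. Suppose that $H\Psi=\pm i\Psi$. Summing (1) over the channels and using (9) gives

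$$\pm\sum_{n\le p}\|\psi_n\|^2=\frac{\lambda\sqrt\omega}2W_p,\qquad W_p=\sqrt{p+1}\;\mathrm{Im}\langle c_p,c_{p+1}\rangle .$$

By (10), $\sum_{n\ge1}|c_n|^2/\sqrt n<\infty$. Thus $\sum_{p\ge1}|W_p|/p<\infty$, and $W_p\to0$ along a subsequence. Hence $\Psi=0$, and $H$ is self-adjoint.

## 3. The vertex scattering matrix

We shall now compute the vertex function of $H$. Let $\Omega$ lie in the closed upper half plane, and put

$$\zeta=z/\omega,\qquad \gamma=\sqrt{\lambda^2-1},\qquad \cos\theta=-1/\lambda,\qquad \sin\theta=\gamma/\lambda .$$

For a solution of the homogeneous equation in the closed channels, (9) and (10) give

$$\lambda\big(\sqrt{n+1}\,c_{n+1}+\sqrt n\,c_{n-1}\big)+2\big(\sqrt{n-\zeta}+O(\eta_n)\big)c_n=0,\qquad n\ge1 .\tag{11}$$

The error term is an $m\times m$ matrix, which couples the stubs. We look for a matrix solution of the outgoing form

$$F_n=(n+\tfrac12)^{-1/4}j_ny_n,\qquad j_n=e^{-in\theta}(n+1)^{i\beta},\qquad \beta=\frac{\zeta+\frac12}{2\gamma},\tag{12}$$

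with $y_n\to1$. Let $b_n=\big(1-\frac1{4(n+1)^2}\big)^{-1/4}$ and $p_n=b_nj_nj_{n+1}$. Then (11) is equivalent to

$$p_n(y_{n+1}-y_n)-p_{n-1}(y_n-y_{n-1})=-j_n^2V_ny_n,\tag{13}$$

where

$$V_n=\frac{b_nj_{n+1}+b_{n-1}j_{n-1}}{j_n}+\frac2\lambda\sqrt{\frac{n-\zeta}{n+1/2}}+O(\eta_n).$$

The first term of $V_n$ equals $2\cos\theta+2\beta\sin\theta/n+O(n^{-2})$. The second equals $2/\lambda-(\zeta+\frac12)/(\lambda n)+O(n^{-2})$. The leading parts cancel, so $V_n=O(n^{-2})$.

A superscript $0$ will denote the scalar quantities obtained by setting $\zeta=0$ and dropping $O(\eta_n)$. The cancellation is uniform in $|\zeta|\le\frac12$, so Cauchy's estimate gives $V_n-V_n^0=O(\omega^{-1}n^{-2})$.

Equation (13) is satisfied by a bounded solution of

$$y_n=1-\sum_{k>n}K_{nk}V_ky_k,\qquad K_{nk}=j_k^2\sum_{l=n}^{k-1}\frac1{p_l}.\tag{14}$$

The $l$th term of $K_{nk}$ is $e^{i(2l+1-2k)\theta}$ times

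$$b_l^{-1}\exp\Big(i\beta\log\frac{(k+1)^2}{(l+1)(l+2)}\Big).$$

Since $\mathrm{Im}\,\beta\ge0$, this factor has modulus at most 1, and its increments in $l$ are $O(1/(l+1))$. The partial sums of $e^{2il\theta}$ are bounded. Summation by parts, applied to $K_{nk}$ and to its $\beta$ derivative, gives

$$K_{nk}=O\Big(1+\log\frac{k+1}{n+1}\Big),\qquad K_{nk}-K_{nk}^0=O\big(\omega^{-1}\log^2(k+2)\big).$$

Thus $\sum_k\sup_n|K_{nk}|\,\|V_k\|$ is uniformly bounded, and the iteration of the Volterra equation (14) converges. Its solution is continuous in $z\in\Omega$, and

$$y_n=1+O\Big(\frac1{n+1}\Big),\qquad y_n=y_n^0+O(\omega^{-1}).\tag{15}$$

The recursion for $F_n^0$ has real coefficients, so $\sqrt{n+1}\,\mathrm{Im}(\overline{F_n^0}F_{n+1}^0)$ does not depend on $n\ge0$. Letting $n\to\infty$, we find

$$\mathrm{Im}\big(\overline{F_0^0}F_1^0\big)=-\sin\theta=-\gamma/\lambda\ne0 .\tag{16}$$

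This is the flux loss of [4]. It implies that $F_0^0$ and $F_1^0$ do not vanish, and it allows us to fix the constants in (5):

$$\mu=\frac{\lambda F_1^0}{2F_0^0},\qquad \frac1\mu=\nu^2(\rho+i),\qquad \nu=\frac{\sqrt{2\gamma}}{\lambda|F_1^0|}.\tag{17}$$

**The ground state channel.** By (15), $F_0$ is invertible. Take $c_n=F_nF_0^{-1}c_0$. Condition (9) for $n=0$ becomes

$$\psi_{0,s}'(d)=-Zc_0,\qquad Z=\sqrt\omega\,\big(\mu+O(\omega^{-1})\big).$$

The tip is therefore almost a Dirichlet point, and the task of the stub is to undo this mismatch. With $k^2=z$,

$$\psi_{0,s}(x)=\Big(\cos k(d-x)+Z\,\frac{\sin k(d-x)}k\Big)c_0 .$$

Since $Zd^2=\nu^2\mu/w^2+O(\omega^{-1})$, expansion in $d$ gives

$$\psi_{0,s}(0)=\frac1d\Big(\frac{\nu^2\mu}{w^2}+O(d)\Big)c_0,\qquad \psi_{0,s}'(0)+\frac{\psi_{0,s}(0)}d=\frac1d\big(1+O(d)\big)c_0 .$$

Insert this in (5) and use $1-\rho\nu^2\mu=i\nu^2\mu$. Then $\phi_s$ and $-i\phi_s'$ both equal $\omega^{1/4}(\nu\mu+O(d))c_0$, so that

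$$a_s^+=\omega^{1/4}\big(\nu\mu+O(d)\big)c_0,\qquad a_s^-=r(z)\,a_s^+,\qquad r(z)=O(\omega^{-1/4}).\tag{18}$$

The stubs reflect almost nothing. Eliminating them from (6), we obtain $a_s^+=(1-Dr)^{-1}Ca^-$ and $a^+=U_\omega(z)a^-$, where

$$U_\omega(z)=U+B\,r\,(1-Dr)^{-1}C .\tag{19}$$

This is a contraction, because $\mathsf U$ is unitary and $\|r\|\le1$.

It remains to write down the closed channels. Put

$$s_n=\frac{\log(n+1)}{2\gamma\omega},\qquad \Delta_n=s_n-s_{n-1},\qquad \vartheta_n=\frac{|F_1^0|}{F_1^0}\,e^{-in\theta}(n+1)^{i/(4\gamma)} .$$

Let $e_n(x)$ be the function $e^{-\sqrt{n\omega}(d-x)}$, normalized in $L^2(0,d)$. We have

$$|\nu\mu F_0^0|=\sqrt{\gamma/2},\qquad \Delta_n=\frac{1+O(1/n)}{2\gamma\omega n},\qquad e^{-\kappa_n(d-x)}=(4n\omega)^{-1/4}\big(e_n+O(1/n)\big),$$

the last in the $L^2$ norm. Together with (10), (12), (15) and (18), this gives for $n\ge1$

$$\psi_n=\sqrt{\Delta_n}\;\vartheta_n\,e^{izs_n}\,e_n\,Q(z)\sqrt2\,Ca^-+O\big(\omega^{-1/2}n^{-3/2}\big)|a^-| .\tag{20}$$

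The matrix $Q(z)=1+O(\omega^{-1/4})$ is continuous in $z$ and independent of $n$.

Now let $\mathrm{Im}\,z>0$ and $f\in L^2(\mathcal G)$. Take $\psi_0=(A_{U_\omega(z)}-z)^{-1}f$ on $\mathcal G$, and continue it to the stubs and the closed channels as above. By (20) the resulting $\Psi$ is square integrable. It satisfies (6), (9) and $(H-z)\Psi=f$, so it equals $(H-z)^{-1}f$. We have proved the following.

**Theorem 1.** *Let $\lambda>1$, let $U$ be any contraction, and let $\Omega$ be a compact subset of the closed upper half plane. For large $\omega$ the operator $H$ is self-adjoint, its vertex function is given on $\Omega$ by the continuous function (19), and*

$$\sup_{z\in\Omega}\|U_\omega(z)-U\|=O(\omega^{-1/4}).$$

By (3), the vertex scattering matrix converges at the same rate on compact intervals of positive energy.

## 4. Arbitrary baths

We turn to baths with memory. We shall also show that general vertex conditions such as (6) can be avoided.

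**Theorem 2.** *Let $\lambda>1$, and let $U(z)$ be any $N\times N$ Schur function. There is a sequence of graphs, each consisting of the bonds of $\mathcal G$ and finitely many added bonds whose total length tends to zero. Each is coupled to one oscillator as in (8), with the given $\lambda$. All the other vertices carry real $\delta$ couplings, and the added bonds may carry magnetic phases. The Hamiltonians $H_l$ and their vertex functions $U_l$ have the following properties.*

*(a) $U_l\to U$ locally uniformly in the upper half plane, and almost everywhere on the real axis. The convergence is locally uniform on any open real interval up to which $U$ is continuous.*

*(b) Let $\mathcal G$ be compact, and let $\hat H$ be a bath with vertex function $U$. If the spectral measure of $f\in L^2(\mathcal G)$ with respect to $\hat H$ is absolutely continuous, then*

$$\lim_{l\to\infty}\ \sup_{t\in\mathbb R}\big\|Pe^{-itH_l}f-Pe^{-it\hat H}f\big\|=0 .\tag{21}$$

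**Proof of (a).** The function $\xi(z)=(1+iz)/(1-iz)$ maps the upper half plane onto the unit disc. Write $U(z)=\mathcal U(\xi(z))$, and put $\varrho=1-1/l$. It is enough to approximate $\varrho\,\mathcal U(\varrho\xi(z))$ within $1/l$ on $\Omega_l=\{|z|\le l,\ \mathrm{Im}\,z\ge0\}$, with added length below $1/l$. Indeed, these functions converge to $U$ in all the stated senses, the convergence almost everywhere being Fatou's theorem. The approximation takes three steps.

*Step 1: removing the memory.* Every Schur function has a realization

$$\mathcal U(\xi)=T_{11}+\xi\,T_{12}(1-\xi T_{22})^{-1}T_{21},$$

where $T$ is a contraction on the direct sum of $\mathbb C^N$ and a separable Hilbert space [17]. Compress $T$ to $\mathbb C^N\oplus\mathbb C^p$, using the first $p$ vectors of a basis, and call the result $T_p$. As $p\to\infty$, the Taylor coefficients of the realized function converge. Hence the function realized by $\varrho T_p$ tends to $\varrho\,\mathcal U(\varrho\xi)$, uniformly in $|\xi|\le1$. Fix a large $p$.

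Add $p$ bonds of length $\ell$ with Neumann conditions at their far ends. At their near ends, form amplitudes $\tilde a^\mp$ from the scaled data $\sqrt\ell\,\psi(0)$ and $\psi'(0)/\sqrt\ell$. Impose

$$(a^+,\tilde a^+)=\varrho T_p\,(a^-,\tilde a^-).$$

On the added bonds $\psi'(0)=k\tan(k\ell)\,\psi(0)$. Therefore $\tilde a^-=(\xi(z)+O(\ell^2))\tilde a^+$. For small $\ell$, these equations can be solved uniquely for all $z\in\Omega_l$. They express $a^+$ through $a^-$ by a matrix close to $\varrho\,\mathcal U(\varrho\xi(z))$. Fix such an $\ell$.

Since $\|\varrho T_p\|<1$, the new condition can be written in the unscaled data of all $N+p$ ends as $\phi'=M\phi$, with a constant matrix $M$. By (1), $\mathrm{Im}\,M\le0$.

*Step 2: reduction to $\delta$ couplings.* Diagonalizing the real and imaginary parts of $M$, write

$$M=-\sum_jt_j\,\mathbf v_j\mathbf v_j^*,\qquad t_j\in\{1,-1,i\}.$$

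Make each of the $N+p$ ends a separate vertex. For each $j$ add a new vertex, a *hub*. Whenever $v_{jb}\ne0$, join it to the end $b$ by a bond of length $\varepsilon/|v_{jb}|$ with magnetic phase $\arg v_{jb}$. Put $\delta$ couplings of strengths

$$\frac1{t_j\varepsilon^2}-\frac1\varepsilon\sum_b|v_{jb}|\quad\text{at the hub }j,\qquad -\frac1\varepsilon\sum_j|v_{jb}|\quad\text{at the end }b .$$

On a bond of length $O(\varepsilon)$, the derivative of a solution at either end equals the difference quotient, up to $O(\varepsilon)$ times the end values. Let $h_j$ be the value at the hub $j$. The conditions at the hubs and at the ends become

$$h_j=t_j\varepsilon\,\mathbf v_j^*\phi+O(\varepsilon^3)|\phi|,\qquad \phi'=-\frac1\varepsilon\sum_j\mathbf v_jh_j+O(\varepsilon)|\phi|=\big(M+O(\varepsilon)\big)\phi .$$

Fix a small $\varepsilon$. The only complex couplings are at the hubs with $t_j=i$, and their imaginary part is $-\varepsilon^{-2}$.

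*Step 3: the oscillator.* Apply theorem 1 to the graph just built, with $w=1/\varepsilon$ and the real couplings (7). The magnetic phases can be gauged into the self-adjoint vertex conditions, so the theorem applies.

At each stage, $a^+$ and the solution on the added bonds are determined from $a^-$ by a finite linear system. This system is continuous in $z$ and non-singular on the compact set $\Omega_l$. Steps 2 and 3 perturb the preceding system by $O(\varepsilon)$ and $O(\omega^{-1/4})$, respectively. Choosing $p,\ell,\varepsilon,\omega$ in this order, we achieve the required accuracy and the required total length. This proves (a).

**Proof of (b).** On a compact graph, the solutions of $-\psi''=z\psi$ are spanned by $\cos kx$ and $k^{-1}\sin kx$ on each bond. Their amplitudes $a^\pm$ form $N\times N$ matrices $Y^\pm(z)$ which are entire in $z$.

By (1), $\det(Y^+-U(z)Y^-)$ has no zeros in the upper half plane. By the Luzin–Privalov uniqueness theorem, its boundary value is non-zero almost everywhere. At such an energy, the resolvent of the boundary value problem is norm continuous in the vertex matrix and in $z$. So, for any bath, the reduced resolvent (2) has the boundary value $R(E)=(A_{U(E)}-E)^{-1}$ almost everywhere. By (a), $R_l(E)\to R(E)$ in norm almost everywhere.

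Put $X(E)=(2\pi i)^{-1}\big(R(E)-R(E)^*\big)f$, and define $X_l$ in the same way. For every $f'\in L^2(\mathcal G)$, the function $\langle f',X_l(E)\rangle$ is the density of the absolutely continuous part of the spectral measure of $H_l$ between $f'$ and $f$. Let $f_l$ be the projection of $f$ on the absolutely continuous subspace of $H_l$ with energies in a compact set $\Sigma$. Then

$$Pe^{-itH_l}f_l=\int_\Sigma e^{-iEt}X_l(E)\,dE,\qquad \|f-f_l\|^2=\|f\|^2-\int_\Sigma\langle f,X_l(E)\rangle\,dE .$$

The same formulae hold for $\hat H$ and $X$. By hypothesis, $\int_{\mathbb R}\langle f,X\rangle\,dE=\|f\|^2$.

Given $\epsilon>0$, Egorov's theorem provides a $\Sigma$ on which $X_l\to X$ uniformly and which carries all but $\epsilon^2$ of this integral. The upper limit in (21) is then at most $2\epsilon$. This proves (b).

The attainable vertex scattering matrices can now be described exactly.

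**Corollary.** *Fix $\lambda>1$. Let $\sigma(E)$ be a continuous, contraction valued function on an open interval $I\subset(0,\infty)$. It is a locally uniform limit of vertex scattering matrices of one-oscillator graphs with coupling $\lambda$ if and only if $(\sigma+\tau)(1+\tau\sigma)^{-1}$ is, on $I$, the boundary value of a Schur function.*

A Schur function whose boundary values are continuous on $I$ is continuous up to $I$, by the Poisson formula. Sufficiency therefore follows from (a) and (3). Conversely, the vertex functions of any approximating sequence are Schur functions. They have a weak-$*$ limit point in the unit ball of $H^\infty$, and this has the required boundary values on $I$.

The necessity argument applies to any baths whatsoever. Thus no environment can produce a vertex scattering matrix which one oscillator cannot approximate. For example, $U(z)=(1-\sqrt z)/(1+\sqrt z)$ gives $\sigma\equiv0$, a vertex which absorbs everything at all positive energies.

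## 5. The oscillator as a clock

It remains to see what becomes of the absorbed probability. We return to the operator $H$ of section 2, with $U$ constant and $\mathcal G$ compact, and write $A=A_U$.

For $f$ in the domain of $A$, define the absorption amplitude

$$g(t)=\sqrt2\,C\,a^-\big(e^{-itA}f\big)\quad(t\ge0),\qquad g(t)=0\quad(t<0).$$

By (1) and (4),

$$\int_0^t|g(t')|^2dt'=\|f\|^2-\|e^{-itA}f\|^2 .$$

Hence $f\mapsto g\in L^2(\mathbb R;\mathbb C^m)$ extends by continuity to all of $L^2(\mathcal G)$. Define a contraction $J$ from $L^2(0,\infty;\mathbb C^m)$ to the closed channels by

$$(J\varphi)_n=\vartheta_n\,\Delta_n^{-1/2}\,e_n\int_{s_{n-1}}^{s_n}\varphi(s)\,ds,\qquad n\ge1 .$$

**Theorem 3.** *For every $\lambda>1$ and every $f\in L^2(\mathcal G)$,*

$$\lim_{\omega\to\infty}\ \sup_{t\ge0}\big\|e^{-itH}f-e^{-itA}f-J\,[\,g(t-\cdot)\,]\big\|=0 .\tag{22}$$

**Proof.** *States which are never absorbed.* An eigenfunction of $A$ with a real eigenvalue has $Ca^-=0$, by (1). It is then an eigenfunction of $H$, with $g=0$, and (22) holds exactly. By (19) it is also an eigenfunction of $A_{U_\omega(z)}$. Since $|a^+|=|a^-|$, it is an eigenfunction of $A^*$ and of $A_{U_\omega(z)}^*$ as well.

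The closed span of these eigenfunctions therefore reduces $A$ and every $A_{U_\omega(z)}$, and we may assume that $f$ is orthogonal to it. On the orthogonal complement, $A$ has compact resolvent and no spectrum in the closed upper half plane. By theorem 1 and the continuity of the resolvent in $U$,

$$u_\omega(z)=(A_{U_\omega(z)}-z)^{-1}f\ \longrightarrow\ u(z)=(A-z)^{-1}f\tag{23}$$

uniformly on compact subsets of the closed half plane. Since $u_\omega''=-zu_\omega-f$, the amplitudes converge too.

Thus every component of $\Psi(z)=(H-z)^{-1}f$ is continuous up to the real axis. Also, the Fourier transform $\hat g(E)=\int e^{iEt}g(t)\,dt$ equals $-i\sqrt2\,Ca^-(u(E))$.

*High energies.* For $y>0$,

$$\Big\langle f,\frac{H^2}{H^2+y^2}f\Big\rangle=\|f\|^2-y\,\mathrm{Im}\langle f,u_\omega(iy)\rangle\ \xrightarrow[\omega\to\infty]{}\ \|f\|^2-y\,\mathrm{Im}\langle f,u(iy)\rangle .$$

The limit tends to zero as $y\to\infty$. Hence

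$$\lim_{y\to\infty}\ \limsup_{\omega\to\infty}\ \|\mathbf 1_{|H|>y}\,f\|=0 .\tag{24}$$

*The smoothed evolution.* Take a smooth, compactly supported function with values in $[0,1]$ which equals 1 near the origin, and let $\hat h(E)$ be its value at $\epsilon E$. Its inverse Fourier transform $h$ is an approximate identity of width $\epsilon$. Componentwise,

$$Y(t):=\int_0^\infty h(t-t')\,e^{-it'H}f\,dt'=\frac1{2\pi i}\int\hat h(E)\,e^{-iEt}\,\Psi(E)\,dE .$$

To check this, insert a factor $e^{-yt'}$ and let $y\searrow0$. The same identity holds for $A$ and $u$.

Keep $\epsilon$ fixed and let $\omega\to\infty$. By (23), the ground state component of $Y(t)$ on $\mathcal G$ tends to $\int_0^\infty h(t-t')e^{-it'A}f\,dt'$, uniformly in $t$. On the stubs this component is bounded, by (18), so its norm there is $O(\sqrt d)$.

For the closed channels, (20) gives

$$Y_n(t)=\sqrt{\Delta_n}\,\vartheta_n\,e_n\,g_\omega(t-s_n)+O(\omega^{-1/2}n^{-3/2}),$$

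where

$$g_\omega(t)=\frac1{2\pi i}\int\hat h(E)\,e^{-iEt}\,Q(E)\sqrt2\,Ca^-(u_\omega(E))\,dE .$$

The errors have total norm $O(\omega^{-1/2})$. By (23) and Plancherel's theorem, $g_\omega\to h*g$ in the Sobolev space $H^1(\mathbb R)$. Moreover,

$$\sum_{n\ge1}\int_{s_{n-1}}^{s_n}|g_\omega(t-s_n)-g_\omega(t-s)|^2ds\le\Delta_1^2\,\|g_\omega'\|^2\longrightarrow0 .$$

We conclude that

$$\sup_{t\ge0}\Big\|Y(t)-\int_0^\infty h(t-t')e^{-it'A}f\,dt'-J[(h*g)(t-\cdot)]\Big\|\longrightarrow0 .\tag{25}$$

*Removing the smoothing.* For $t\le t_1$, the norm in (22) is at most

$$\|e^{-itH}f-f\|+\|e^{-itA}f-f\|+\Big(\int_0^{t_1}|g|^2\Big)^{1/2}.$$

By (24), this is small when $t_1$ is small and $\omega$ is large. Fix such a $t_1$. For $t\ge t_1$,

$$\|e^{-itH}f-Y(t)\|\le\|(1-\hat h(H))f\|+\|f\|\int_{t_1}^\infty|h| .$$

By (24) again, this is small when $\epsilon$ is small and $\omega$ is large. Finally, as $\epsilon\to0$, we have $h*g\to g$ in $L^2$, and the integral in (25) tends to $e^{-itA}f$ uniformly in $t\ge t_1$. This proves (22).

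Theorem 3 has a direct interpretation. Let $\|f\|=1$. At a time $t$, measure the excitation number $n$ and the stub on which the particle sits, and assign to the outcome the time

$$T=t-\frac{\log(n+1)}{2\omega\sqrt{\lambda^2-1}} .$$

The cells $[s_{n-1},s_n]$ have length at most $\Delta_1\to0$. The cell averages of $g(t-\cdot)$ therefore converge to it in $L^2$, uniformly in $t$. By (22),

$$\mathrm{Prob}\big(n\ge1,\ \text{stub }j,\ T\in I\big)-\int_{I\cap[0,t]}|g_j(t')|^2dt'\longrightarrow0,\tag{26}$$

uniformly in $t\ge0$ and in the interval $I$. However late the measurement is made, it yields the joint distribution of the place and the time of absorption.

The simplest example is a particle in a box with the absorbing wall $\psi'(0)=-iw^2\psi(0)$. The one-oscillator graph is the box prolonged by the length $d$. It has a real $\delta$ potential of strength $w^2\rho-1/d$ at the position of the wall, and the oscillator is coupled at the new end. Here $|g(t)|^2=2w^2|\psi(0,t)|^2$, with $\psi=e^{-itA}f$.

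This is the absorbing boundary rule for detection times of Werner [18] and Tumulka [19]. It has been obtained as a limit of imaginary potentials [19, 20], and it appears in Frolov's measurement model with a clock moving at constant velocity [21]. In (26) it follows from a time independent, self-adjoint Hamiltonian with two degrees of freedom, whose spectrum is discrete when the coupling is switched off.

The limits of these results should be noted. The constructions require a high frequency and tuned $\delta$ couplings, some of them negative. For a bath with memory, theorem 2 reproduces the elastic amplitude, not the inelastic channels. It gives no rate, and (21) is proved only for absolutely continuous states. The critical value $\lambda=1$ is not covered.

In conclusion, one supercritical oscillator can reproduce, to any accuracy, every loss of flux that causality and passivity allow. When the loss has no memory, the oscillator also keeps a record of when it occurred.

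## References

[1] T. Kottos and U. Smilansky, *Ann. Phys.* **274** (1999) 76.

[2] G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs* (AMS, 2013), section 1.4.

[3] A. Hussein, D. Krejčiřík and P. Siegl, Non-self-adjoint graphs, arXiv:1308.4264.

[4] U. Smilansky, Irreversible quantum graphs, *Waves Random Media* **14** (2004) S143.

[5] M. Solomyak, *Waves Random Media* **14** (2004) S173.

[6] S. N. Naboko and M. Solomyak, *Proc. London Math. Soc.* **92** (2006) 251; arXiv:math/0504190.

[7] W. D. Evans and M. Solomyak, Smilansky's model of irreversible quantum graphs I, II, arXiv:math/0503497, math/0505383.

[8] D. Barseghyan and P. Exner, A regular version of Smilansky model, arXiv:1308.4249.

[9] I. Guarneri, *J. Phys. A* **44** (2011) 485304; arXiv:1101.0328.

[10] T. Cheon and T. Shigehara, *Phys. Lett. A* **243** (1998) 111.

[11] T. Cheon, P. Exner and O. Turek, *Ann. Phys.* **325** (2010) 548; arXiv:0908.2679.

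[12] S. Darlington, *J. Math. and Phys.* **18** (1939) 257.

[13] B. M. Garraway, *Phys. Rev. A* **55** (1997) 2290.

[14] J. Dereziński and W. De Roeck, *J. Math. Phys.* **48** (2007) 012103.

[15] V. I. Gorbachuk and M. L. Gorbachuk, *Boundary Value Problems for Operator Differential Equations* (Kluwer, 1991), chapter 3.

[16] A. V. Štraus, *Izv. Akad. Nauk SSSR Ser. Mat.* **18** (1954) 51. For the formulation by boundary conditions see V. Derkach, S. Hassi, M. Malamud and H. de Snoo, arXiv:math/0610299, section 7.

[17] M. S. Brodskii, Unitary operator colligations and their characteristic functions, *Russian Math. Surveys* **33**:4 (1978) 159.

[18] R. Werner, *Ann. Inst. H. Poincaré A* **47** (1987) 429.

[19] R. Tumulka, Distribution of the time at which an ideal detector clicks, arXiv:1601.03715.

[20] R. Kaimal and R. Tumulka, Extended results on absorbing boundary conditions as limits of complex potentials, arXiv:2610.11865.

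[21] L. Frolov, Arbitrarily precise arrival time measurements in quantum mechanics, arXiv:2606.01005.
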